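\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Error bounds for the description of high-dimensional chaos
by a single unstable periodic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kawasaki and Sasa observed numerically, in a chain of coupled Bernoulli
maps, that one unstable periodic orbit (UPO) drawn with a weight inverse
to its instability reproduces a macroscopic average, and they proposed
that this is general. We prove error bounds that are uniform in the number
$N$ of degrees of freedom and do not assume weak coupling. In every
Bernoulli lattice in which local damage heals, one UPO of period $p$ gives
any macroscopic average with error $O(e^{-cp}+(Np)^{-1/2})$. This covers
Sakaguchi's lattice in all dimensions and at all subcritical couplings.
An exact solution in one dimension shows that the exponential term is
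really present. For smooth uniformly expanding maps we obtain a necessary
and sufficient condition: the single-UPO description holds, robustly under
biased sampling, exactly when the quantity relaxes from smooth initial
measures uniformly in $N$.
\end{abstract}

\maketitle

Turbulent flows and other extended chaotic systems have so many active
degrees of freedom that their statistics can rarely be derived from the
equations of motion. Periodic orbit theory expresses these statistics as
sums over unstable periodic orbits (UPOs) \cite{grebogi}. However, the
number of terms grows exponentially with the product of the period $p$ and
the number $N$ of degrees of freedom.

It was therefore a surprise that a single UPO reproduces mean profiles in
wall turbulence \cite{kawahara} and scaling exponents in a shell model
\cite{kato}. How well one orbit can represent a flow is still being
studied numerically \cite{lasagna}.

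Kawasaki and Sasa \cite{ks} proposed an explanation. If a UPO is drawn
with probability inverse to the product of its expanding Floquet
multipliers, macroscopic quantities should be self-averaging once $p$
exceeds their relaxation time. They supported this with Monte Carlo data
for a one-dimensional coupled map lattice (CML), and with an argument that
treats the sampled UPO as an ordinary trajectory. That step is not
innocent. Requiring an orbit to close changes probabilities by factors
$e^{O(N)}$, which is enough to defeat the law of large numbers. The
classical theorems avoid the difficulty by sending $p\to\infty$ at fixed
$N$, and expansions uniform in $N$ require weak coupling.

In this Letter, we establish the single-UPO description without either
restriction. We first solve the example of Ref.~\cite{ks} exactly, then
prove an error bound for a general class of lattices, and finally give a
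criterion for smooth nonlinear maps. A quantity $A$ is called
\emph{macroscopic} if it is Lipschitz with constant $1/N$. The distance is
the Hamming distance for symbols and the $\ell^1$ distance for continuous
variables. Every spatial average of a local Lipschitz function is a
constant multiple of such a quantity. The positive constants $C$ and $c$
may change from line to line, and never depend on $N$, $p$ or $A$.

\paragraph{Model:}

We begin with the piecewise linear lattices of
Refs.~\cite{sakaguchi,gielis}, which we call Bernoulli CMLs. The $N$ sites
are the vertices of a graph of degree at most $z$. Site $i$ carries a
variable $x_i\in[0,1]$ and a symbol $s_i$ from a finite set. To update it,
we cut $[0,1]$ into intervals labeled by the symbols $a$. Their lengths
$\pi_i(a|s)\ge\delta>0$ depend on the current symbols at $i$ and its
neighbors. The label of the interval containing $x_i$ becomes the new
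$s_i$, and that interval is stretched linearly onto $[0,1]$. One time step
is a \emph{sweep}, in which all sites are updated either simultaneously or
one of two sublattices after the other.

If the $x_i$ are uniformly distributed and independent of each other and
of $s$, they remain so. The symbols then form a Markov chain whose
transition matrix $T(s,s')$ is a product of $N$ factors $\pi_i$. Its
stationary distribution $\mu$ is the natural measure on symbols, and we
write $P$ for the law of the stationary chain. Each symbol enters at most
$z+1$ factors, so
\begin{equation}
 |\ln T(s,y)-\ln T(s',y)|\le B\,|s-s'|,
 \label{eq:dist}
\end{equation}
where $B=(z+1)\ln(1/\delta)$ and $|s-s'|$ is the Hamming distance.

Sakaguchi's lattice \cite{sakaguchi} has $s_i=\pm1$ on a $d$-dimensional
torus of even side, sublattice updates, and
\[
 \pi_i(a|s)=\frac12\Bigl[1+a\tanh\Bigl(\frac k2\sum_{j\sim i}s_j\Bigr)\Bigr],
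 \qquad k>0 .
\]
Here $\mu$ is the Ising distribution with coupling $k/2$. We denote the
critical value of $k$ by $k_c$, which is infinite for $d=1$.
Reference~\cite{ks} treats $d=1$ and counts time in half sweeps.

\paragraph{A UPO ensemble:}

Prescribe a cyclic sequence $[s]=(s^0,\dots,s^{p-1})$, with $s^p=s^0$. At
each site it selects $p$ inverse branches, whose composition is a
contraction of $[0,1]$ and has one fixed point. Hence cyclic sequences
label the points of period $p$, if each branch is extended to the ends of
its interval. The product of the Floquet multipliers is the product of all
the slopes $1/\pi_i$. The ensemble of Kawasaki and Sasa is thus
\begin{equation}
 Q([s])=\frac1Z\prod_{t=0}^{p-1}T(s^t,s^{t+1}),
 \qquad Z=\operatorname{tr}T^p .
 \label{eq:Q}
\end{equation}
We write $\bar A=p^{-1}\sum_{t=0}^{p-1}A(s^t)$ for the average along one
UPO. The problem is to bound $\bar A-\langle A\rangle_\mu$.

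\paragraph{Exact demonstration:}

Consider Sakaguchi's ring and the energy
$\varepsilon=-N^{-1}\sum_is_is_{i+1}$, whose natural average tends to
$-\tanh(k/2)$ as $N\to\infty$. Place each updated spin at the point
$(i,t)$, where $t$ counts half sweeps modulo $2p$ and $i+t$ is even. As
noted in Ref.~\cite{takeuchi}, $Q$ is then an Ising model on $Np$ points.
The lattice is triangular, with coupling $J_1=k/2$ on the bonds $(\pm1,1)$
and $J_2=-\frac12\ln\cosh k$ on the bonds $(2,0)$.

The Kac--Ward formula on the torus \cite{cimasoni}, with the symbol of the
triangular lattice \cite{houtappel}, gives the partition function of this
Ising model as
\[
 Y=2^{Np-1}(\Omega_{--}+\Omega_{+-}+\Omega_{-+}-\Omega_{++}).
\]
Here $\Omega_{\sigma\sigma'}$ is the product of $G(\theta,\chi)^{1/2}$
over $\theta\in[0,\pi)$ and $\chi\in[0,2\pi)$ with $e^{iN\theta}=\sigma$
and $e^{2ip\chi}=\sigma'$, where
\begin{align*}
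 G={}&\cosh^22J_1\cosh2J_2+\sinh^22J_1\sinh2J_2\\
 &-2\sinh2J_1\cos\theta\cos\chi-\sinh2J_2\cos2\theta .
\end{align*}
Put $\gamma=\tanh k$ and $\zeta=\gamma\cos\theta$. At our couplings,
\[
 G=\cosh k\,|1-\zeta e^{i\chi}|^2 .
\]
This never vanishes, so by continuation from $k=0$ all the roots are
positive. Since $\prod_\chi|1-\zeta e^{i\chi}|=1-\sigma'\zeta^{2p}$, the
two terms with $\sigma'=-1$ dominate exponentially as $N\to\infty$.

By translation symmetry,
$\langle\bar\varepsilon\rangle_Q=-(2Np)^{-1}\partial\ln Y/\partial J_1$ at
fixed $J_2$. Using
$\partial G/\partial J_1=4\cosh k\,(\gamma-\cos\theta\cos\chi)$, we find
that $-\langle\bar\varepsilon\rangle_Q$ tends to the average over $\theta$
and $\chi$ of
\[
 \frac{\gamma-\cos\theta\cos\chi}{|1-\zeta e^{i\chi}|^2}
 =\frac1{2\gamma}\Bigl[1+\frac{2\gamma^2-1-\zeta^2}{|1-\zeta e^{i\chi}|^2}\Bigr].
\]
The average of $|1-\zeta e^{i\chi}|^{-2}$ over $e^{2ip\chi}=-1$ is
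$(1-\zeta^{2p})/[(1-\zeta^2)(1+\zeta^{2p})]$, and the average of
$(1-\zeta^2)^{-1}$ over $\theta$ is $\cosh k$. Therefore
$\langle\bar\varepsilon\rangle_Q\to-\tanh(k/2)-\Delta_p$, where
\begin{equation}
 \Delta_p=\int_0^\pi\!\frac{d\theta}{\pi\gamma}
 \Bigl[\frac{2(1-\gamma^2)}{1-\zeta^2}-1\Bigr]
 \frac{\zeta^{2p}}{1+\zeta^{2p}} .
 \label{eq:bias}
\end{equation}
Laplace's method gives $\Delta_p\sim\gamma^{2p-1}/\sqrt{\pi p}$ as
$p\to\infty$.

Both factors in the integrand increase with $\zeta^2$, and the first has
mean $2/\cosh k-1$. By Chebyshev's integral inequality, $\Delta_p>0$ for
every $p$ when $\cosh k<2$. This includes the value $k=1$ of
Ref.~\cite{ks}, so the limit $N\to\infty$ at fixed period does not give
exactly $-\tanh(k/2)$. At the period used there ($p=32$ sweeps) the shift
is only about $3\times10^{-9}$, consistent with the reported data.

\paragraph{Error bound:}

We now show that an exponentially small shift is the worst that can happen
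in a wide class of lattices. Generate the symbol chain by using an
independent random number for each update, together with any local rule
that produces the probabilities $\pi_i$. Let $\Phi(s)$ be the
configuration reached from $s$ after $\tau$ sweeps. We say that
\emph{damage heals} if, for some $\tau$, two copies driven by the same
random numbers satisfy
\begin{equation}
 \langle|\Phi(s)-\Phi(s')|\rangle\le\tfrac12
 \quad\text{whenever } |s-s'|=1 .
 \label{eq:heal}
\end{equation}
This is a local, finite-time condition on the symbols. It requires neither
weak coupling, nor detailed balance, nor knowledge of $\mu$.

\emph{Theorem 1. Assume Eq.~(\ref{eq:heal}). There are $C$ and $c$,
depending only on $z$, $\delta$ and $\tau$, such that for all $N$, all
$p\ge C$, every macroscopic $A$ and all $u\ge0$,}
\begin{equation}
 Q\bigl(|\bar A-\langle A\rangle_\mu|>Ce^{-cp}+u\bigr)\le Ce^{-cNpu^2}.
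 \label{eq:main}
\end{equation}
\emph{Moreover, the laws $Q_\ell$ and $P_\ell$ of $(s^0,\dots,s^\ell)$
under $Q$ and $P$, with $\ell=\lceil p/2\rceil$, satisfy}
\begin{equation}
 \bigl\langle(Q_\ell/P_\ell)^2\bigr\rangle_P\le\exp(CNe^{-cp}).
 \label{eq:chi}
\end{equation}

Equation~(\ref{eq:main}) is our main result. The term $e^{-cp}$ cannot be
replaced by anything that decays faster than exponentially, by
Eq.~(\ref{eq:bias}). The scale $(Np)^{-1/2}$ is already attained by
uncoupled maps. The proof has four steps.

\emph{Step 1: Exponential moments of the damage.}
Let $v$ bound the number of sites within distance $8\tau$ of a site, and
put $\lambda=1/(2v^2)$. Pass from $s$ to $s'$ by changing the differing
sites one at a time. Let $W_i$ be the distance between the images under
$\Phi$ before and after site $i$ is changed. A sweep carries influence
over a distance of at most two. Hence $W_i\le v$, and $W_i$ depends only
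on random numbers within distance $4\tau$ of $i$. A greedy coloring splits
the sites into $v$ classes, in each of which distances exceed $8\tau$ and
the $W_i$ are independent. H\"older's inequality, Eq.~(\ref{eq:heal}), and
the bound $e^y\le1+3y/2$ on $[0,1/2]$ give
\begin{equation}
 \bigl\langle e^{\lambda|\Phi(s)-\Phi(s')|}\bigr\rangle
 \le\prod_i\bigl\langle e^{\lambda vW_i}\bigr\rangle^{1/v}
 \le e^{3\lambda|s-s'|/4}.
 \label{eq:mom}
\end{equation}

\emph{Step 2: The cost of reaching a target hardly depends on the start.}
Let $D$ denote relative entropy, and write $T^m_s=T^m(s,\cdot)$. Suppose
that $n=\lfloor(m-1)/\tau\rfloor\ge16B/\lambda$. We claim that for all
$s,s'$ and every distribution $\nu$,
\begin{equation}
 D(\nu\|T^m_{s'})\le\tfrac32D(\nu\|T^m_s)+\eta_m,
 \label{eq:harnack}
\end{equation}
where $\eta_m=BN(3/4)^{n/2}$.

Let $\omega_1,\dots,\omega_n$ be the random numbers of $n$ successive
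blocks of $\tau$ sweeps. Let $X_j$ and $X'_j$ be the configurations that
they produce from $s$ and $s'$ after $j$ blocks. Draw $y$ from
$T^{m-n\tau}(X_n,\cdot)$, and call the joint law of
$(\omega_1,\dots,\omega_n,y)$ $\Pi$. Reweight it by setting
$\tilde\Pi=\Pi\,\nu(y)/T^m(s,y)$. Under $\tilde\Pi$ the law of $y$ is
$\nu$, and
\[
 \kappa\equiv D(\tilde\Pi\|\Pi)=D(\nu\|T^m_s).
\]

Let $\kappa_j$ be the mean conditional relative entropy of $\omega_j$,
given the earlier blocks. The chain rule gives $\sum_j\kappa_j\le\kappa$.
Put $d_j=\langle|X_j-X'_j|\rangle_{\tilde\Pi}$. We apply the Gibbs
inequality
$\langle f\rangle_{\tilde\Pi}\le D(\tilde\Pi\|\Pi)+\ln\langle e^f\rangle_\Pi$
to the conditional laws of $\omega_j$, with $f=\lambda|X_j-X'_j|$. By
Eq.~(\ref{eq:mom}), $d_j\le\frac34d_{j-1}+\kappa_j/\lambda$, and so
\[
 d_j\le(3/4)^jN+\lambda^{-1}\sum_{l\le j}(3/4)^{j-l}\kappa_l .
\]
The last term, summed over $j$, is at most $4\kappa/\lambda$. Hence some
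$j$ with $n/2\le j\le n$ satisfies
\begin{equation}
 d_j\le(3/4)^{n/2}N+8\kappa/(\lambda n).
 \label{eq:dj}
\end{equation}

Fix this $j$ and retain only the variables $(\omega_1,\dots,\omega_j,y)$.
Under $\Pi$, the variable $y$ is drawn from $T^{m-j\tau}(X_j,\cdot)$.
Define $\Pi'$ by drawing it from $T^{m-j\tau}(X'_j,\cdot)$ instead, so
that its law is $T^m_{s'}$. Since $m-j\tau\ge1$, Eq.~(\ref{eq:dist}) gives
$\ln(d\Pi/d\Pi')\le B|X_j-X'_j|$. Relative entropy decreases under taking
marginals, so
\[
 D(\nu\|T^m_{s'})\le D(\tilde\Pi\|\Pi')\le\kappa+Bd_j .
\]
With Eq.~(\ref{eq:dj}) this proves Eq.~(\ref{eq:harnack}).

\emph{Step 3: Closing the orbit.}
Put $g_m(s,y)=T^m(s,y)/\mu(y)$. The measure $\mu$ is a mixture of the
$T^m_s$, and $D$ is convex in each argument. We may therefore replace
$T^m_{s'}$ by $\mu$ in Eq.~(\ref{eq:harnack}), and then choose
$\nu\propto\mu\,g_m(s,\cdot)^3$. This gives
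\begin{equation}
 \sum_y\mu(y)\,g_m(s,y)^3\le e^{2\eta_m}.
 \label{eq:L3}
\end{equation}
Choosing instead $\nu=T^m_s$ in Eq.~(\ref{eq:harnack}), and averaging over
$s$, gives $D(\mu\|T^m_{s'})\le\eta_m$. That is,
\begin{equation}
 \sum_y\mu(y)\ln g_m(s',y)\ge-\eta_m .
 \label{eq:log}
\end{equation}

Let $\ell'=p-\ell$ and $\eta=\eta_{\ell'}$, so that
$\eta_\ell\le\eta\le CNe^{-cp}$. Jensen's inequality and
Eq.~(\ref{eq:log}) yield
\[
 Z=\sum_{s,y}\mu(s)\mu(y)\,g_\ell(s,y)\,g_{\ell'}(y,s)\ge e^{-2\eta}.
\]
By Eq.~(\ref{eq:Q}), $Q_\ell/P_\ell=g_{\ell'}(s^\ell,s^0)/Z$. Its second
moment is
\[
 Z^{-2}\sum_{s,y}\mu(s)\mu(y)\,g_\ell(s,y)\,g_{\ell'}(y,s)^2\le e^{6\eta},
\]
by H\"older's inequality and Eq.~(\ref{eq:L3}). This is
Eq.~(\ref{eq:chi}).

\emph{Step 4: Fluctuations.}
By Eq.~(\ref{eq:heal}), the conditional mean $T^tA$ is Lipschitz with
constant $v2^{-\lfloor t/\tau\rfloor}/N$. For $r=\ell$ or $\ell'$, the
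martingale decomposition under $P$ reads
\[
 \Sigma\equiv\sum_{t=1}^r[A(s^t)-\langle A\rangle_\mu]
 =\sum_{t=-\infty}^r[f_t(s^t)-Tf_t(s^{t-1})],
\]
where $f_t=\sum_{j=\max(t,1)}^rT^{j-t}A$. The Lipschitz constant $a_t$ of
$f_t$ is at most $C/N$ for $t\ge1$, and at most $C2^{t/\tau}/N$ for
$t\le0$. Thus $\sum_ta_t^2\le Cr/N^2$.

McDiarmid's lemma \cite{mcdiarmid} states that
$\ln\langle e^{f-\langle f\rangle}\rangle\le Na^2/8$ for a function $f$ of
$N$ independent variables, each of which can change it by at most $a$.
Within one sweep, one random number affects at most $z+1$ symbols. Applying
the lemma sweep by sweep gives
$\ln\langle e^{\xi\Sigma}\rangle_P\le C\xi^2r/N$ for real $\xi$, and hence
$P(|\Sigma|>rw)\le2e^{-cNpw^2}$.

The Cauchy--Schwarz inequality and Step 3 transfer this bound to $Q$, at
the price of a square root and a factor $e^{3\eta}$. Since $Q$ is
invariant under time shifts, and $\bar A$ is a weighted mean of two such
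window averages,
\[
 Q(|\bar A-\langle A\rangle_\mu|>w)\le Ce^{3\eta-cNpw^2}.
\]
Taking $w=u+[3\eta/(cNp)]^{1/2}$ gives Eq.~(\ref{eq:main}) and completes
the proof.

\paragraph{Sakaguchi's lattice in any dimension:}

We next verify Eq.~(\ref{eq:heal}) for every $d$ and every $k<k_c$, on all
sufficiently large tori. The argument is the recursion of Martinelli and
Olivieri \cite{martinelli} (see also Ref.~\cite{louis}), written for
sweeps.

Set $s_i=+1$ when its uniform random number is below $\pi_i(+1|s)$. This
rule preserves order. On $\mathbb Z^d$, every trajectory therefore lies
between the trajectories $X^+$ and $X^-$ that start from all plus and all
minus. Let $M(t)$ be the largest probability, over sites, that they
disagree at time $t$. By spin-flip symmetry it is also the largest mean
spin of $X^+_t$. One flip causes a mean damage of at most
$(4\tau+1)^dM(\tau)$, and the same bound holds on large tori. It suffices
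to find $\tau$ for which this is at most $1/2$.

Let $V$ be the ball of radius $L$ about a site, and let $M^+_L$ be the
equilibrium magnetization at its center with plus spins outside. For
$k<k_c$ it is known that $M^+_L\le2e^{-c_0L}$ with $c_0>0$
\cite{sharp}. The dynamics in $V$ with plus boundary spins, started from
all plus, dominates $X^+$. Hence $\limsup_tM(t)\le M^+_L$ for all $L$, and
$M(t)\to0$.

Now let $U$ be the same dynamics in $V$, started in its equilibrium and
driven by the same random numbers. Then $U\ge X^-$. Except with
probability $|V|M(t)$, the configurations $X^\pm_t$ agree on $V$, and then
$X^+\le U$ from time $t$ onward. On the exceptional event, we bound $X^+$
above and $U$ below by restarting from all plus and all minus at time $t$.
The conditional mean of $X^+_{2t}-U_{2t}$ at the center is then at most
$2M(t)$. Consequently,
\[
 M(2t)\le M^+_L+2(2L+1)^dM(t)^2 .
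\]
The choice $L=\lceil(2/c_0)\ln(1/M(t))\rceil$ gives
$M(2t)\le M(t)^{3/2}$ for large $t$. Along a doubling sequence of times,
$M$ thus decays faster than any power, and Eq.~(\ref{eq:heal}) follows.

The range cannot be extended beyond $k_c$. For $k>k_c$, the mean spins of
$X^+$ stay above the spontaneous magnetization $M^*>0$. Let $A$ be the
magnetization, fix $p$, and take a large torus. The trajectory from all
plus has $\bar A\ge M^*/2$ with probability at least $M^*/2$. Closing it
costs a factor no smaller than $\delta^N$, and $Z\le2^N$. Hence
$Q(\bar A\ge M^*/2)\ge(M^*/2)(\delta/2)^N$. Since
$\langle A\rangle_\mu=0$, this contradicts Eq.~(\ref{eq:main}) for large
$p$.

\paragraph{Single-UPO description for smooth maps:}

The proposal of Ref.~\cite{ks} concerns general chaotic systems that relax
from smooth initial measures. We now settle it for uniformly expanding
maps. Let $F$ be a $C^2$ map of the $N$-dimensional torus, and put
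$J=|\det DF|$. Assume that, in the $\ell^1$ norm,
\[
 \beta^{-1}|w|\le|DF\,w|\le\Gamma|w|,\qquad|\partial_i\ln J|\le\Lambda,
\]
with $\beta<1$, $\Gamma$ and $\Lambda$ independent of $N$. An example is
$F_i=qx_i+h(x_{i-1},x_i,x_{i+1})$ modulo 1, with integer $q$ and any
smooth periodic $h$ such that $\sum_j\|\partial_jh\|_\infty<q-1$. The
coupling may thus be comparable to the local slope. It need not be of
finite range in general.

Here $\mu$ is the absolutely continuous invariant measure, and
$Q(x)\propto|\det DF^p(x)|^{-1}$ on the fixed points of $F^p$. Call a
probability density $\rho$ \emph{$b$-smooth} if $\ln\rho$ is Lipschitz
with constant $b$. With $A_t=t^{-1}\sum_{j<t}A\circ F^j$, we measure
relaxation by
\[
 R_b(t)=\sup_{\rho\ b\text{-smooth}}
 \Bigl|\int A_t\,\rho\,dx-\langle A\rangle_\mu\Bigr| .
\]
A practical search for UPOs does not sample exactly from $Q$. We therefore
admit every ensemble $Q'\le e^{KN}Q$, and let $E_K(p)$ be the largest mean
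error $\langle|\bar A-\langle A\rangle_\mu|\rangle_{Q'}$ among them.

\emph{Theorem 2. Put $b_*=(1+\beta\Lambda)/(1-\beta)$. There is $C$,
depending only on $\beta$ and $\Lambda$, such that for all $N,p,t\ge1$,
all $K,u\ge0$ and every $Q'\le e^{KN}Q$,}
\begin{equation}
 |\bar A-\langle A\rangle_\mu|\le R_{b_*}(t)+(C+K+u)\,\Gamma^t/p
 \label{eq:smooth}
\end{equation}
\emph{with $Q'$-probability at least $1-2e^{-Nu}$. Conversely, for every
$b$,}
\begin{equation}
 R_b(p)\le E_{C+b}(p)+C/p .
 \label{eq:converse}
\end{equation}
\emph{Hence, for a family of such systems, $E_K(p)\to0$ uniformly in $N$
for every $K$ if and only if $R_b(t)\to0$ uniformly in $N$ for every $b$.}

The hypothesis concerns only mean values of the one quantity $A$.
Self-averaging is a consequence, because a smooth density remains smooth
under a small extensive tilt. To see this, put
\[
 \phi=\pm N\Gamma^{-t}(A_t-\langle A\rangle_\mu),
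\]
which is Lipschitz with constant 1. If $\rho$ is $(b_*-1)$-smooth, the
densities $\rho_\xi\propto e^{\xi\phi}\rho$ are $b_*$-smooth for
$0\le\xi\le1$. Therefore
\[
 \ln\int e^\phi\rho\,dx=\int_0^1\langle\phi\rangle_{\rho_\xi}d\xi
 \le N\Gamma^{-t}R_{b_*}(t).
\]
Inverse branches of $F$ shorten paths by the factor $\beta$. The transfer
operator $\mathcal L\rho(x)=\sum_{F(y)=x}\rho(y)/J(y)$ thus makes a
$b$-smooth density $\beta(b+\Lambda)$-smooth. Since
$\beta(b_*+\Lambda)=b_*-1$, the operation
$\rho\mapsto\mathcal L(e^\phi\rho)$, followed by normalization, preserves
$(b_*-1)$-smoothness. Iterating it from the flat density, we obtain
\begin{equation}
 \int e^{S}dx\le e^{pN\Gamma^{-t}R_{b_*}(t)},\qquad
 S=\sum_{j<p}\phi\circ F^j .
 \label{eq:leb}
\end{equation}

We next compare $Q$ with volume. The map $\Psi(x)=F^p(x)-x$ is a local
diffeomorphism of the torus, hence a covering, and its zeros $x_*$ are the
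periodic points. Starting at $x_*$, lift the segments that join $0$ to the
points $y\in[-1/2,1/2)^N$. Their endpoints form a cell $I(x_*)$ on which
$\Psi$ is a bijection onto the torus, and these cells partition the torus.
Along a lifted segment,
\[
 |dy|\ge(1-\beta^p)|DF^pdx|\ge(1-\beta^p)\beta^{j-p}|DF^jdx|
\]
for $0\le j<p$. Since $|y|\le N/2$, every $x\in I(x_*)$ satisfies
\begin{equation}
 \sum_{j<p}\operatorname{dist}(F^jx,F^jx_*)\le\frac{\beta N}{2(1-\beta)} .
 \label{eq:shadow}
\end{equation}
Thus $S$ and $\ln|\det DF^p|$ vary by at most $CN$ on a cell. The
eigenvalues of $(DF^p)^{-1}$ have modulus at most $\beta$, so
$|\det D\Psi/\det DF^p|$ lies between $(1-\beta)^N$ and $2^N$. Also,
$|\det D\Psi|$ integrates to 1 over a cell. The volume of $I(x_*)$ is
therefore $e^{O(N)}|\det DF^p(x_*)|^{-1}$. The volumes sum to 1, so
\begin{equation}
 e^{-CN}\le Q(x_*)/\operatorname{vol}I(x_*)\le e^{CN}.
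 \label{eq:cell}
\end{equation}

It follows that $\langle e^S\rangle_{Q'}\le e^{(C+K)N}\int e^Sdx$. At a
periodic point, $S=\pm pN\Gamma^{-t}(\bar A-\langle A\rangle_\mu)$.
Equation~(\ref{eq:leb}) and Markov's inequality now give
Eq.~(\ref{eq:smooth}).

For the converse, a $b$-smooth density obeys $\rho\le e^{bN/2}$. By
Eq.~(\ref{eq:cell}), the ensemble $Q'(x_*)=\int_{I(x_*)}\rho\,dx$
satisfies $Q'\le e^{(C+b)N}Q$. By Eq.~(\ref{eq:shadow}),
$|A_p(x)-\bar A(x_*)|\le C/p$ on $I(x_*)$. This proves
Eq.~(\ref{eq:converse}). Finally, integrating Eq.~(\ref{eq:smooth}) over
$u$ gives $E_K(p)\le R_{b_*}(t)+(C+K+2)\Gamma^t/p$. Letting $p\to\infty$
and then $t\to\infty$ completes the proof of the equivalence.

The proof of Eq.~(\ref{eq:smooth}) is unchanged if $A_t$ is replaced by
$A\circ F^t$. If that quantity relaxes as $Ce^{-ct}$, optimizing over $t$
gives an error $O(p^{-c/(c+\ln\Gamma)})$, uniformly in $N$.

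\paragraph{Interpretation of the UPO description of turbulence:}

Our bounds distinguish two time scales. A period independent of $N$
suffices for macroscopic quantities, at any fixed accuracy. A period of
order $\ln N$ suffices for much more. By Eq.~(\ref{eq:chi}), the total
variation distance between half a UPO and a stationary symbol trajectory
is at most $\frac12[\exp(CNe^{-cp})-1]^{1/2}$. No test on the symbols of
that half can then tell the two apart.

Kawasaki and Sasa conjectured that numerical searches select UPOs with
weights resembling $Q$. Theorem 2 shows that a loose resemblance is
enough. A search may favor some orbits by a factor $e^{KN}$, and the error
bound grows only by a term proportional to $K/p$.

On the other hand, it is not enough that the flat and natural measures
relax to the same value, which is all that the argument of Ref.~\cite{ks}
uses. Consider globally coupled Bernoulli maps with $s_i=\pm1$,
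simultaneous updates, and magnetization $A$. In an ``upper'' state,
$A>-1/4$, let $\pi_i(+1|s)=0.99$. In a ``lower'' state, $A\le-1/4$, let
$\pi_i(+1|s)$ be $5/8$ for $s_i=+1$ and $1/8$ for $s_i=-1$.

The probability of passing from upper to lower is at most
$2^N(0.01)^{5N/8}<0.113^N$. That of the reverse passage is at least
$8^{-N}$. Lower states thus have natural measure at most $0.904^N$, and
$\langle A\rangle_\mu\to0.98$. The flat measure, with independent uniform
symbols, starts in an upper state with probability tending to one and
reaches this value in one step.

Now group the UPOs by their pattern of upper and lower states, and drop
the constraints on $A$ to bound each group. The weight then factorizes
into traces of products of $2\times2$ stochastic matrices. A pattern with
an upper state contains a matrix of rank one, so its weight is at most 1.
The all-lower pattern has unconstrained weight $(1+2^{-p})^N$. Under this
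weight the sites are independent, with mean spin
$-(1-2^{-p})/[2(1+2^{-p})]\le-0.3$ for $p\ge2$. Its constraints therefore
hold with probability tending to one. For every fixed $p\ge2$, we conclude
that $Q(\bar A\le-1/4)\to1$. The sampled UPO lies in the wrong phase,
because $Q$ rewards a long-lived state for its memory, however rarely that
state is visited.

\paragraph{Discussion:}

At fixed $N$, the convergence of weighted periodic orbits to the natural
measure and its large deviations are classical \cite{grebogi,kifer}. For
weakly coupled maps, space-time Gibbs measures and their finite-volume
approximations are controlled by expansions \cite{weak}, and space-time
large deviations are known \cite{bardet}. The Gibbsian description of
probabilistic cellular automata is due to Ref.~\cite{goldstein}. The
closest work after Ref.~\cite{ks} is that of Takeuchi and Sano
\cite{takeuchi}. They studied the same ensemble, including the mean and
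variance of $\bar A$, by heuristic arguments and Monte Carlo calculation.
To our knowledge, error bounds uniform in $N$ beyond weak coupling, the
criterion of Theorem 2, and the bias (\ref{eq:bias}) are new.

Several of our tools are borrowed. Equation~(\ref{eq:heal}) is a path
coupling condition \cite{bubley}. Equation~(\ref{eq:harnack}) is an
entropic form of Wang's Harnack inequality, which for diffusions can be
proved by coupling and a change of measure \cite{wang}. Related
mean-square and entropy bounds for Gibbs samplers appear in
Refs.~\cite{lubetzky,blanca}. The comparison (\ref{eq:cell}) is the usual
bounded distortion argument, with the dependence on $N$ made explicit.

Some questions remain open. We have not shown that relaxation alone gives
the exponential rate of Theorem 1, and we have not treated $k=k_c$.
Theorem 2 reduces the problem to the relaxation of ordinary trajectories,
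which must still be established for a given map. Neither theorem applies
to the Navier--Stokes equation, which is not uniformly expanding.

In summary, one UPO of period $p$ determines macroscopic averages of any
Bernoulli CML with healing damage to within $O(e^{-cp}+(Np)^{-1/2})$. For
smooth expanding maps, the robust single-UPO description is equivalent to
relaxation uniform in $N$.

\end{document}
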